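\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,dsfont,setspace}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Tournaments with Self-Selected Standards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent I derive the effort-maximizing mechanism for a contest in which abilities are private and effort is observed only through noisy performance. Each player chooses a standard from a menu. His choice determines how his performance is scored, and the highest score among the players who pass their own standards wins the whole prize. The score combines the virtual value of auction theory with the likelihood ratio of contract theory, and the maximal effort is the value of a convex minimization problem. The mechanism is optimal among all mechanisms, including discriminatory, mediated and sequential ones, and no contest based on performance alone matches it. The result allows any number of asymmetric players with linear costs. It holds for all smooth positive ability densities on a compact interval of positive values when noise is regular, log-concave and sufficiently dispersed. It also holds in Tullock contests with any exponent up to one, under a condition on abilities. For the lottery contest, that condition is a decreasing density with an increasing hazard rate.
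\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

Many contests let the contestants choose the bar they will have to clear. Sales agents pick a quota from a menu, contractors promise a completion date, and divers declare the difficulty of a dive before performing it. An ambitious choice is harder to live up to, but it counts for more when it succeeds. Should an organizer who wants effort offer such a choice? If so, how should she compare players who chose differently?

The theory of contest design has developed mostly in two separate models. In the first, abilities are private but effort is observed. With linear costs this is an all-pay auction, and \cite{Myerson1981} gives the optimum: the highest virtual value wins, subject to a reserve. In the second, due to \cite{LR1981}, abilities are known but performance is noisy. For identical players and log-concave noise, \cite{DRZ2024} show that the best anonymous and monotone pay scheme is a winner-take-all tournament with a standard at the mode of performance. They observe that a standard resembles a reserve price but does a different job. Actual contests have both frictions. To my knowledge, the optimal contest has not been identified when both are present, even for two players with uniformly distributed values and the lottery technology of \cite{Tullock1980}.

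In this paper, I solve that problem for a class of environments that includes this example. The principal has a fixed prize and cannot charge the players. Otherwise she is unrestricted. She can solicit messages, treat players differently, make secret random recommendations, and let players move one after another. Her best policy is a \emph{tournament with self-selected standards}. Each entrant privately picks a standard, which comes with a schedule that converts performance into points. All entrants then work simultaneously, and the prize goes to the one with the most points among those who passed.

For intuition, note that a player's rent can be computed in two ways. It is an information rent, because he could imitate a nearby type. It is also a moral hazard rent, because he could work a little less and hope for luck. Using only the first expression leads to Myerson's virtual value. Using only the second leads to the likelihood ratio. In an incentive compatible mechanism the two expressions agree, so they can be mixed with any type-dependent weights. Each choice of weights produces a score, and the expected highest positive score is an upper bound on total effort. The weights that make this bound smallest are those under which the two rents coincide when the highest positive score wins.

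The difficulty is to show that the bound is attained. A player can misreport his type \emph{and} change his effort, and the weights solve a problem that couples all types of all players and has no evident closed form. I show that the resulting score schedules nevertheless have a single-crossing property, which rules out every joint deviation. The argument uses conditions on the primitives only, so the first-order approach is proved to be valid rather than assumed.

The solution changes the lesson of the model with known abilities. A single prize and a standard remain optimal, but no common standard is. Stronger types choose strictly higher standards, and no contest that looks only at performance is optimal, whatever its prizes and handicaps. When all types enter, the rule that the standard should be at the mode survives as a statement about an average over types.

Finally, I apply the result to Tullock contests, to the innovation contests of \cite{FM1999}, and to the patent races of \cite{Loury1979}. In a race the optimal rule is easy to describe. Each firm promises a delivery date and earns points for every day by which it beats that date. An earlier promise earns more points per day.

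\paragraph{Related literature}
With private abilities and no noise, optimal contests are studied by \cite{MS2001}, \cite{CHS2019} and \cite{Zhang2024}. With noise and known abilities, the closest papers are \cite{DRZ2024} and \cite{Kirkegaard2023}, who shows that heterogeneous players should be ranked by weighted likelihood ratios; see also \cite{DR2020} and \cite{LLN2023}. The parallel between noise realizations and Myersonian types is noted by \cite{DRZ2024}, who credit A.~Suzdaltsev with the observation that it yields a proof of their result. Papers with both frictions typically fix the rule by which performance is ranked \citep{EQ2020,QYX2026}. \cite{VB2026} designs allocation rules for a continuum of players, without menus.

The idea of letting contestants sort themselves is old. \cite{LR1981} note that they may fail to do so, and \cite{BG1988} and \cite{Riis2010} use menus of rewards to pursue efficiency. I instead maximize effort under a fixed budget. In \cite{MM1987}, \cite{LS2000} and \cite{CKL2021}, privately informed agents compete for a contract and only the winner works. Here all entrants work before the winner is known.

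For a single agent, adverse selection and moral hazard are combined by \cite{GM2022}, \cite{CCS2024} and \cite{MPT2025}. The strategy of solving a first-order relaxation and then checking that contracts cross once is used by \cite{CCS2024}. Obtaining virtual values from Lagrange multipliers is also a familiar method \citep[e.g.,][]{CDW2016}. The new steps are the construction of the multipliers for competing players and the proof that they have the required properties.

\bigskip

Section \ref{sec:model} describes the model. Section \ref{sec:main} gives the upper bound and the main result. Section \ref{sec:standards} examines the optimal standards, Section \ref{sec:apps} contains the applications, and Section \ref{sec:conclusion} discusses what remains open. Proofs are in Appendix \ref{app}.

\section{The Model}
\label{sec:model}

A principal has one unit of prize to divide among $n\ge2$ risk-neutral players. Player $i$ privately knows his type $\theta_i$. Types are independent, and $\theta_i$ has distribution $\Phi_i$, a finite mean, and a positive density $\phi_i$ on an interval with endpoints $0\le\lo_i<\hi_i\le\infty$. If player $i$ exerts effort $e_i\ge0$ and receives the share $w_i$, his payoff is $\theta_iw_i-e_i$. Thus $\theta_i$ is his value for the prize or, equivalently, the reciprocal of his marginal cost. Shares satisfy $w_i\ge0$ and $\sum_iw_i\le1$. The principal maximizes expected total effort, $\E\sum_ie_i$.

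The principal does not observe effort. She observes performance,
\[
Y_i=r\ln e_i+X_i,
\]
where $Y_i=-\infty$ if $e_i=0$. The shocks $X_i$ are i.i.d.\ and independent of the types, with distribution $F$, survival function $\bar F=1-F$ and density $f$. The parameter $r>0$ measures precision, so a small $r$ means dispersed noise. In terms of $\ln e_i$ this is the Lazear--Rosen technology. With Gumbel noise it generates the Tullock contest with exponent $r$.

Let $\lambda=-f'/f$ denote the likelihood ratio, and define
\[
q(x)=1-r\lambda(x).
\]
The following regularity condition is maintained throughout.

\begin{assumption}
\label{ass:noise}
The density $f$ is positive and $C^3$ on $\mathds{R}$, with $\lambda'>0$ and $\lambda(-\infty)=-\infty$. The functions $f'$, $\lambda''/\lambda'$ and $(1+\lambda^2)f/\lambda'$ are bounded.
\end{assumption}

The normal distribution, with $\lambda(x)=x$, and the Gumbel distribution, with $\lambda(x)=1-\exp(-x)$, both qualify. The mode $x_m$ is the zero of $\lambda$. Since $\int_x^\infty\lambda f=f(x)$, we have $\E\lambda(X_i)=0$ and $\E q(X_i)=1$.

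A \emph{mechanism} works as follows. Players report their types confidentially. The principal then approaches each player once and privately recommends an effort. The player chooses his effort without knowing his shock. The order of moves and the recommendations may be random, and they may depend on the reports and on the performance observed so far. At the end, the principal divides the prize as a function of everything she has seen. A mechanism is \emph{incentive compatible} if truthful reporting and obedience form a Bayes--Nash equilibrium.

By the revelation principle \citep{Myerson1982,Myerson1986}, these mechanisms reproduce every equilibrium, pure or mixed, of every contest in which each player works once. I impose neither anonymity nor monotonicity. As usual, the principal selects the equilibrium.

\section{Optimal Mechanisms}
\label{sec:main}

\subsection{An Upper Bound on Effort}

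A profile of \emph{weights} $\gamma=(\gamma_1,\ldots,\gamma_n)$ consists of bounded measurable functions $\gamma_i(\theta_i)$ such that $\E\gamma_i(\theta_i)=1$ whenever $\lo_i>0$. Given weights, let
\begin{equation}
\label{eq:J}
N_i(\theta)=\int_\theta^{\hi_i}(1-\gamma_i)\dd\Phi_i,\qquad
J_i(\theta)=\theta-\frac{N_i(\theta)}{\phi_i(\theta)},\qquad
\beta_i(\theta)=\theta\gamma_i(\theta).
\end{equation}
Define the \emph{score} of player $i$ and the expected highest positive score by
\begin{equation}
\label{eq:S}
S_i=J_i(\theta_i)-\beta_i(\theta_i)q(X_i),\qquad
D(\gamma)=\E\max\{0,S_1,\ldots,S_n\}.
\end{equation}
Scores are affine in $\gamma$, so $D$ is convex.

\begin{proposition}
\label{prop:bound}
For every incentive compatible mechanism and every profile of weights,
\[
\E\sum_ie_i=\E\sum_iw_iS_i\le D(\gamma).
\]
\end{proposition}

Two choices of weights are familiar. If $\lo_i=0$ and $\gamma_i\equiv0$, the score is Myerson's virtual value $\theta_i-(1-\Phi_i)/\phi_i$. If $\gamma_i\equiv1$, the score is $r\theta_i\lambda(X_i)$. With equal types, this second score selects the player with the largest shock provided that the shock exceeds the mode. That is the rule of \cite{DRZ2024}. Each of these two bounds ignores one of the frictions.

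\subsection{The Optimal Tournament}

To attain $D(\gamma)$, a mechanism must give the prize to player $i$ when $S_i$ exceeds the \emph{hurdle}
\[
T_i=\max\Big\{0,\max_{j\ne i}S_j\Big\}.
\]
The first-order condition for effort then requires type $\theta$ to exert
\begin{equation}
\label{eq:e}
e_i(\theta)=r\theta\,\E\big[\lambda(X_i)\mathds{1}\{S_i>T_i\}\,\big|\,\theta_i=\theta\big].
\end{equation}
The principal cannot see $X_i$, but she can infer it from the report and the performance. This suggests the following mechanism.

Each player either stays out and receives nothing, or privately declares a type $\hat\theta$ in an interval $I_i$ at the top of his type space. Entrants choose their efforts simultaneously. An entrant who declared $\hat\theta$ and performs at level $y$ earns
\begin{equation}
\label{eq:s}
s_i(\hat\theta,y)=J_i(\hat\theta)-\beta_i(\hat\theta)\,q\big(y-r\ln e_i(\hat\theta)\big)
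\end{equation}
points. The player with the most points wins the whole prize if his points are positive. Otherwise the prize is withheld. In the solution below, $s_i(\hat\theta,\cdot)$ is strictly increasing and has a zero $\rho_i(\hat\theta)$. This is the standard that the player has chosen for himself. I call this mechanism the \emph{tournament with self-selected standards} generated by $\gamma$.

The next proposition is the main result of the paper.

\begin{proposition}
\label{prop:main}
Suppose one of the following conditions holds.

(a) Each $\phi_i$ is positive and $C^1$ on a compact interval $[\lo_i,\hi_i]\subset(0,\infty)$, and $r\le r_0$, where $r_0>0$ is a constant that depends only on $f$ and $\phi_1,\ldots,\phi_n$.

(b) The function $q$ is positive and log-convex. Each $\phi_i$ is positive and $C^1$ on its type space $[0,\hi_i)$, and for some $\kappa\in[0,1]$,
\begin{equation}
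\label{eq:kappa}
0\le-\frac{(1-\Phi_i)\phi_i'}{\phi_i^2}\le\kappa\le q+\frac{r^2\lambda'}{q}\quad\text{everywhere.}
\end{equation}

Then the maximal expected total effort over all incentive compatible mechanisms is
\[
\min_\gamma\ \E\max\{0,S_1,\ldots,S_n\}.
\]
It is attained by the tournament with self-selected standards generated by a minimizer $\gamma$. Every player enters with positive probability, and under (a) all types enter. If the types are identically distributed, all players can be offered the same menu.
\end{proposition}

Condition (a) is the counterpart of the dispersed-noise assumption that the tournament literature, including \cite{DRZ2024}, uses to obtain pure strategy equilibria. It covers normal noise and places no restriction on the shape of the type densities. They may be multimodal and need not be regular in Myerson's sense.

Condition (b) is explicit and does not require noise to be large. With Gumbel noise, $q(x)=1-r+r\exp(-x)$ is positive and log-convex for every $r\le1$, and uniform types satisfy (\ref{eq:kappa}) throughout this range. When $r=1$ one can take $\kappa=1$. The condition then says that each type density is weakly decreasing and has a weakly increasing hazard rate.

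The proof has three parts. First, I minimize $D$ over a restricted set of weights, chosen so that $J_i$ is automatically increasing. Second, I show that the restrictions do not bind. The information rent and the moral hazard rent are then equal at every type. Third, I use this equality to show that a higher declaration lowers a player's points at low performance and raises them at high performance. Because the likelihood ratio is monotone, a player who plans to work harder then prefers a higher declaration. This reduces joint deviations to deviations in the report alone and in effort alone.

The optimal tournament is static and deterministic, and it is monotone in own performance. Hence sequential moves, feedback and random recommendations have no value to the principal. With identically distributed types, discrimination has no value either.

\section{The Optimal Standards}
\label{sec:standards}

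Proposition \ref{prop:main} leaves open whether the menu is needed. With a single agent and limited liability, offering one contract is often optimal \citep{GM2022}. With competing players the menu is essential.

\begin{proposition}
\label{prop:standards}
Under either condition of Proposition \ref{prop:main}, the optimal tournament has the following properties.

(i) Among entrants, the standard $\rho_i(\theta)$, the effort $e_i(\theta)$ and the probability of winning are strictly increasing in $\theta$.

(ii) Every optimal mechanism has, almost surely, the same winner as a function of types and shocks. No contest in which players move simultaneously and independently, and prizes depend only on $(Y_1,\ldots,Y_n)$, is optimal.

(iii) If all types of player $i$ enter, then
\[
\E\big[\beta_i(\theta_i)\,\lambda\big(\rho_i(\theta_i)-r\ln e_i(\theta_i)\big)\big]=0.
\]
\end{proposition}

By part (i), declaring a type is the same as naming a standard. A player accepts a higher standard because it comes with more points for an excellent performance, and those points help him beat his rivals. This gives competition a role that it lacks when abilities are known: priority over rivals is what the principal offers in return for a higher standard.

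Part (ii) applies to every rank-order tournament with a standard, for any prize schedule. It also applies to cardinal pay schemes and to handicaps based on identity.

In part (iii), the likelihood ratio is positive when a type's standard is above the mode of his own performance and negative when it is below. The modal rule of \cite{DRZ2024} therefore holds on average. If some types are held to more than their modal performance, others must be held to less.

\section{Self-Selected Standards in Other Contest Models}
\label{sec:apps}

In this section noise is Gumbel. Then $\tau_i=\exp(-Y_i)$ is exponentially distributed with rate $e_i^r$, and player $i$ is the best performer with probability $e_i^r/\sum_je_j^r$.

\subsection{Tullock Contests}

For $r<1$, condition (b) holds with $\kappa=1-r$ if each $\phi_i$ is weakly decreasing and $(1-\Phi_i)^r$ is concave. For the lottery contest, $r=1$, it covers uniform, exponential and half-normal types, among others. Different players may have different distributions.

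In the lottery contest the weights constructed in the proof lie in $[0,1]$ and are positive for entrants. Hence
\[
\theta-\frac{1-\Phi_i(\theta)}{\phi_i(\theta)}<J_i(\theta)\le\theta .
\]
Up to a null set, a type enters if and only if $J_i(\theta)>0$. Thus strictly more types take part than in the optimal contest with observable effort.

\subsection{Innovation Contests}

In the model of \cite{FM1999}, the quality $z_i$ of an innovation has distribution $H(z)^{e_i}$, where $H$ is continuous. Then $-\ln H(z_i)$ is exponential with rate $e_i$, which is the case $r=1$. Suppose that marginal costs $1/\theta_i$ are private, that types satisfy condition (b), and that entry fees are unavailable. The effort-maximizing procedure gives a firm that declared $\hat\theta$ the points
\[
J_i(\hat\theta)+\beta_i(\hat\theta)e_i(\hat\theta)\ln H(z_i).
\]
Each firm thereby chooses the minimum quality at which it is eligible for the prize.

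\subsection{Patent Races}

As in \cite{Loury1979}, let $\tau_i$ be the time at which firm $i$ succeeds, and abstract from discounting. The points in (\ref{eq:s}) become
\[
C_i(\hat\theta)\,\big[\bar\tau_i(\hat\theta)-\tau_i\big],\qquad
C_i=r\beta_ie_i^r,\quad \bar\tau_i=\exp(-\rho_i).
\]
The deadline $\bar\tau_i$ is strictly decreasing in the declared type by Proposition \ref{prop:standards}. The rate $C_i$ must then be strictly increasing, since otherwise an earlier deadline would be dominated. The first firm to succeed need not win: it can lose to a slightly slower rival that made a different promise.

\section{Conclusion}
\label{sec:conclusion}

This paper identifies the optimal contest when the principal observes neither ability nor effort. She should award one prize, let players choose their own standards, and rank them by a score that mixes a virtual value with a likelihood ratio. The reserve of an optimal auction and the modal standard of an optimal tournament correspond to two particular choices of the mixing weights.

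The upper bound holds for every precision and all type densities, but I have shown that it is attained only under conditions (a) and (b). In particular, Tullock contests with $r>1$ remain open, as do general type distributions at moderate levels of noise. In those cases joint deviations may bind, and the score may need further terms. The argument also relies on linear costs and log-concave noise, so it does not address the heavy-tailed case of \cite{DRZ2024}.

\newpage
\appendix

\section{Proofs}
\label{app}

I drop the index $i$ when a single player is under discussion.

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Let $P(\theta)$ and $e(\theta)$ be the expected prize and expected effort of type $\theta$, and let $u(\theta)=\theta P(\theta)-e(\theta)$. Zero effort is available, so $0\le u(\theta)\le\theta$. A player can misreport and then obey, so $u(\theta)=\max_{\hat\theta}\{\theta P(\hat\theta)-e(\hat\theta)\}$. Hence $u$ is Lipschitz and $u'=P$ almost everywhere.

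Fix $\theta$ and let $Q(x)=\E[w\mid\theta,X=x]$. Suppose the player reports truthfully and multiplies the recommended effort by $z>0$. The principal then sees exactly what she would see from an obedient player with shock $X+r\ln z$. The recommendation does not depend on $X$, so the player's payoff is
\[
\theta\int Q(x)f(x-r\ln z)\dd x-z\,e(\theta).
\]
This is differentiable in $z$ because $f'$ is integrable, and it is maximized at $z=1$. Therefore
\begin{equation}
\label{eq:MH}
e(\theta)=r\theta\,\E[w\lambda(X)\mid\theta],\qquad u(\theta)=\theta\,\E[wq(X)\mid\theta].
\end{equation}

The function $\theta N(\theta)$ vanishes at both ends of the type space. At the top this holds because $|N|$ is bounded by a multiple of $1-\Phi$ and the mean is finite. At the bottom, either $\lo=0$ or $N(\lo)=0$. So $Nu$ also vanishes at both ends, and
\[
\E[(1-\gamma)u]=-\int N'u\dd\theta=\int NP\dd\theta .
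\]
Combining this with (\ref{eq:MH}),
\[
\E e=\E[\theta P-u]=\E[JP-\gamma u]=\E\big[w\,(J-\beta q(X))\big]=\E[wS].
\]
Sum over players and use $w_i\ge0$ and $\sum_iw_i\le1$.
\end{proof}

\noindent\textbf{Preliminaries for Proposition \ref{prop:main}.} From (\ref{eq:J}),
\begin{equation}
\label{eq:Jprime}
J-\beta=-\frac{(\theta N)'}{\phi},\qquad J'=2-\gamma+\frac{N\phi'}{\phi^2}\qquad\text{a.e.}
\end{equation}
The first identity gives $\E S=\E[J-\beta]=0$. Also,
\[
|D(\gamma)-D(\tilde\gamma)|\le(1+\E|q(X)|)\sum_i\E\big[\theta_i|\gamma_i-\tilde\gamma_i|\big].
\]
So $D$ is convex and continuous on $\prod_iL^2(\theta\dd\Phi_i)$, and it attains its minimum on any closed, convex and uniformly bounded set of weights.

Consider weights under which no score has an atom. Each score has mean zero, so it takes both signs with positive probability. The hurdle $T$ therefore has an atom at zero and no other atom. Let $K(s)=\Prob(T<s)$. Then $K=0$ on $(-\infty,0]$, $K(0+)>0$, and $K$ is continuous on $(0,\infty)$. Ties have probability zero. By dominated convergence, the derivative of $D$ in a direction that changes one player's score by $\delta S$ is $\E[\mathds{1}\{S>T\}\,\delta S]$.

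For numbers $J\in\mathds{R}$ and $\beta\ge0$, define
\[
P(J,\beta)=\E K(J-\beta q(X)),\qquad R(J,\beta)=\E\big[q(X)K(J-\beta q(X))\big].
\]
I write $P(\theta)$ and $R(\theta)$ for their values at $(J(\theta),\beta(\theta))$. The function $q$ decreases from $+\infty$ to a limit $q_0\ge-\infty$. For $\beta>0$, let $\xi$ be the shock needed to reach the hurdle. That is, $J-\beta q(\xi)=T$, with $\xi=\infty$ if there is no solution. Then
\[
P=\E\bar F(\xi),\qquad R=\E\int_\xi^\infty qf,
\]
and both are continuous on $\{\beta>0\}$. When $\beta>0$, both vanish outside the open set
\[
\mathcal A=\{(J,\beta):\beta>0,\ J>\beta q_0\}.
\]
For $(J,\beta)\in\mathcal A$ and a function $h$, write
\[
\av{h}=\frac1{r\beta}\,\E\left[\frac{h(\xi)f(\xi)}{\lambda'(\xi)}\,\mathds{1}\{\xi<\infty\}\right].
\]
This is the integral of $h$ against a finite positive measure. The measure is supported on $[x_0,\infty)$, where $q(x_0)=J/\beta$, and it has an atom at $x_0$.

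Where $\xi$ is finite, $\mathrm{d}\xi=-(\mathrm{d}J-q(\xi)\,\mathrm{d}\beta)/(r\beta\lambda'(\xi))$. By Assumption \ref{ass:noise}, the integrands defining $P$ and $R$ are therefore locally Lipschitz in $(J,\beta)$, uniformly in $T$. They are continuously differentiable unless $T=J-\beta q_0$, which has probability zero on $\mathcal A$. Hence $P$ and $R$ are $C^1$ on $\mathcal A$, and
\begin{gather}
\mathrm{d}P=\av{1}\,\mathrm{d}J-\av{q}\,\mathrm{d}\beta,\qquad
\mathrm{d}R=\av{q}\,\mathrm{d}J-\av{q^2}\,\mathrm{d}\beta,\label{eq:dPR}\\
P-R=r\,\E f(\xi)=\beta\av{r^2\lambda'}>0.\label{eq:PminusR}
\end{gather}
If $J>0$, the atom at $x_0$ gives $\av{q^2}>0$. The implicit function theorem then yields the following fact.

\medskip
\noindent\textbf{Fact.} \emph{For $J>0$ and $v>0$, the equation $R(J,\beta)=v$ has at most one root $\beta>0$. At such a root $(J,\beta)\in\mathcal A$, and the root is locally a $C^1$ function of $(J,v)$.}
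\medskip

Call the weights \emph{balanced} if no score has an atom and each player has a nondegenerate interval $I$ at the top of his type space with two properties.
\begin{itemize}
\item On $I$, the functions $J$ and $\beta$ are $C^1$, $(J,\beta)\in\mathcal A$, and $(\theta R)'=P$.
\item If $\inf I>\lo$, then $P=0$ a.e.\ below $I$, and $R(\theta)\to0$ as $\theta\downarrow\inf I$.
\end{itemize}
The equation $(\theta R)'=P$ says that the moral hazard rent grows at the rate required of an information rent.

For balanced weights, the effort (\ref{eq:e}) on $I$ is $e=\theta(P-R)>0$, and $e'=\theta P'$. Since $R'=e/\theta^2$, equation (\ref{eq:dPR}) gives
\begin{equation}
\label{eq:slopes}
\beta'=\frac{\av{q}J'-e/\theta^2}{\av{q^2}},\qquad
P'=\frac{\big(\av1\av{q^2}-\av q^2\big)J'+\av q\,e/\theta^2}{\av{q^2}}.
\end{equation}
Let $t(\theta)=r\ln e(\theta)$, so that $t'=rP'/(P-R)$. The derivative of the points (\ref{eq:s}) with respect to the declaration, evaluated at $y=t(\theta)+x$, is
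\[
\Delta(x)=J'-\beta'q(x)-r\beta t'\lambda'(x).
\]
By (\ref{eq:dPR}) and (\ref{eq:PminusR}),
\begin{equation}
\label{eq:Delta}
\av\Delta=P'-t'(P-R)/r=0 .
\end{equation}
Finally, let $W(\hat\theta,\hat e)=\Prob\big(s(\hat\theta,r\ln\hat e+X)>T\big)$ be the probability of winning with declaration $\hat\theta$ and effort $\hat e$. Then $W(\theta,e(\theta))=P(\theta)$. By (\ref{eq:PminusR}), the derivative of $W(\theta,\cdot)$ at $e(\theta)$ is $1/\theta$.

\begin{lemma}
\label{lem:verify}
Let $\gamma$ be balanced. Suppose that for each player and each $\theta\in I$:

(i) $J'>0$ and $\av q>0$;

(ii) $\Delta$ is the product of a positive function and a strictly increasing function;

(iii) $e(\theta)$ maximizes $W(\theta,\hat e)-\hat e/\theta$ over $\hat e\ge0$.

\noindent Then the tournament generated by $\gamma$ is incentive compatible and yields total effort $D(\gamma)$.
\end{lemma}

\begin{proof}
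By (i), (\ref{eq:slopes}) and the Cauchy--Schwarz inequality, $P'>0$ on $I$. Hence $e'>0$ and $t'>0$. Types below $I$ have $S\le0$ almost surely, because $P=0$ and $K(0+)>0$. So if the rivals behave as prescribed, the hurdle in the tournament is $T$.

Fix $\hat e>0$ and put $d=r\ln\hat e-t(\hat\theta)$, so that $W(\hat\theta,\hat e)=\E\bar F(\xi-d)$. Differentiating,
\[
\frac{\partial W}{\partial\hat\theta}=\av{\Delta L},\qquad L(x)=\frac{f(x-d)}{f(x)} .
\]
The differentiation is justified as for (\ref{eq:dPR}). Indeed, since $\lambda''/\lambda'$ is bounded, the ratios $\lambda'(x-d)/\lambda'(x)$ and $|\lambda(x)-\lambda(x-d)|/\lambda'(x)$ are bounded for bounded $d$. Hence $\Delta(x)f(x-d)/\lambda'(x)$ is bounded in $x$, locally uniformly in $\hat\theta$.

By (ii) and (\ref{eq:Delta}), $\Delta$ has a unique zero $x^*$, at which it changes sign from negative to positive. Moreover $\av{\Delta L}=\av{\Delta\,(L-L(x^*))}$. Log-concavity makes $L$ increasing for $d>0$ and decreasing for $d<0$. Thus $W(\cdot,\hat e)$ is nondecreasing where $e(\cdot)<\hat e$ and nonincreasing where $e(\cdot)>\hat e$.

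Now let type $\theta\in I$ declare $\hat\theta\in I$ and exert $\hat e>0$. In the closed interval between $\theta$ and $\hat\theta$, let $\eta$ be the point at which $e(\eta)$ is closest to $\hat e$. Then $W(\hat\theta,\hat e)\le W(\eta,\hat e)$ and $(\hat e-e(\eta))(\eta-\theta)\ge0$. Applying (iii) at $\eta$,
\[
W(\hat\theta,\hat e)-\frac{\hat e}\theta
\le P(\eta)+\frac{\hat e-e(\eta)}{\eta}-\frac{\hat e}{\theta}
\le P(\eta)-\frac{e(\eta)}\theta
\le P(\theta)-\frac{e(\theta)}\theta=R(\theta).
\]
The last inequality holds because the derivative of $P(\eta)-e(\eta)/\theta$ is $P'(\eta)(1-\eta/\theta)$. Staying out or exerting no effort yields zero, and $R(\theta)\ge0$ by (iii). So type $\theta$ has no profitable deviation.

Next, take a type $\theta>0$ below $I$. For every $\eta\in I$,
\[
W(\hat\theta,\hat e)-\hat e/\theta\le W(\hat\theta,\hat e)-\hat e/\eta\le R(\eta).
\]
Letting $\eta\downarrow\inf I$ shows that staying out is optimal. It is trivially optimal for type zero.

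The tournament is therefore incentive compatible. It gives the prize to the highest positive score, so Proposition \ref{prop:bound} holds with equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
It suffices to construct weights that satisfy Lemma \ref{lem:verify}. By Proposition \ref{prop:bound}, the resulting tournament is then optimal and the weights minimize $D$ over all profiles. In each case, I show that any minimizer of $D$ over a suitable convex set works. With identically distributed types this set is symmetric, so averaging over permutations gives a symmetric minimizer.

\bigskip
\noindent\textbf{Case (a).} Let $M$ be a constant to be chosen. Consider functions $a_i$ with $|a_i|\le M$ and $\E a_i(\theta_i)=0$, and define weights through
\[
\theta N_i(\theta)=r\int_\theta^{\hi_i}a_i\dd\Phi_i .
\]
By (\ref{eq:Jprime}), $J-\beta=ra$, and
\[
S=r\big(a+\beta\lambda(X)\big)=r\big(a\,q(X)+J\lambda(X)\big).
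\]
Uniformly over such $a$, we have $J=\theta+O(r)$, $J'=1+O(r)$ and $\beta=\theta+O(r)$. The constants in $O(r)$ may depend on $M$. For small $r$, both $J$ and $\beta$ lie in $[b_0,b_1]$, where $b_0=\frac12\min_i\lo_i$ and $b_1=2\max_i\hi_i$. In particular, the scores have no atoms. Let $(a_1,\ldots,a_n)$ minimize $D$ over this set.

\medskip
\emph{Step 1: first-order conditions.} Changing $a$ in a direction $h$ changes $J$ by $-r(\theta\phi)^{-1}\int_\theta^{\hi}h\dd\Phi$. By Fubini's theorem, the derivative of $D$ in that direction is
\[
r\,\E\left[h(\theta)\left(R(\theta)-\int_{\lo}^\theta\frac{P(\eta)-R(\eta)}{\eta}\dd\eta\right)\right].
\]
Hence there is a multiplier $v_0$ for the constraint $\E a=0$ such that the function $v(\theta)=v_0+\int_{\lo}^\theta(P-R)\,\eta^{-1}\dd\eta$ satisfies, almost everywhere,
\[
a<M\ \Rightarrow\ R\ge v,\qquad a>-M\ \Rightarrow\ R\le v .
\]
Since $0\le P-R\le rf(x_m)$, this implies
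\begin{equation}
\label{eq:foca}
a<M\ \Rightarrow\ P\ge v_0,\qquad a>-M\ \Rightarrow\ P\le v_0+O(r).
\end{equation}

\emph{Step 2: the bounds on $a$ do not bind.} Comparison with $a\equiv0$ gives $D\le rC_0$, where $C_0=f(x_m)\sum_i\hi_i$. Thus $\E T\le rC_0$, and Markov's inequality gives $K(rs)\ge1-C_0/s$ for $s>0$. Also $r\bar F(x_m)\E\max\{a_j,0\}\le D$. Hence $\Prob(a_j\le C_1)\ge\frac12$ for $C_1=2C_0/\bar F(x_m)$, and
\[
K(0+)\ge k_0:=\Big[\tfrac12\Prob\big(\lambda(X)<-C_1/b_0\big)\Big]^{n-1}>0 .
\]
Neither $C_0$ nor $k_0$ depends on $M$ or $r$.

The events $\{a\ge0\}$ and $\{a\le0\}$ both have positive probability. On the first, $P\ge k_0\bar F(x_m)$. On the second, $P\le\bar F(x_m)$. By (\ref{eq:foca}),
\[
k_0\bar F(x_m)-O(r)\le v_0\le\bar F(x_m)<1 .
\]
At the two bounds on $a$,
\begin{align*}
a=M&\ \Rightarrow\ P\ge(1-2C_0/M)\,\Prob\big(\lambda(X)>-M/(2b_1)\big),\\
a=-M&\ \Rightarrow\ P\le\Prob\big(\lambda(X)>M/b_1\big).
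\end{align*}
Fix $M$ so large that the first right-hand side exceeds $\bar F(x_m)$ and the second is below $p_0:=k_0\bar F(x_m)/2$. For small $r$, both cases contradict (\ref{eq:foca}). So $|a|<M$ and $R=v\ge p_0$ almost everywhere.

\medskip
\emph{Step 3: the weights are balanced.} The functions $J$ and $v$ are continuous. The equation $R(J(\theta),\beta)=v(\theta)$ has a root in $[b_0,b_1]$ for almost every $\theta$, and hence, by compactness, for every $\theta$. By the Fact, $\beta$ has a continuous version. Then $J$ and $v$ are $C^1$, and so is $\beta$. Finally, $\theta R'=\theta v'=P-R$. The weights are balanced, with $I=[\lo,\hi]$.

\medskip
\emph{Step 4: conditions (i) and (ii).} We have $\bar F(x_0)\ge P\ge p_0$ and $\lambda(x_0)=-a/\beta\ge-M/b_0$. So $x_0$ stays in a compact set that does not depend on $r$ or $\theta$. The atom of $T$ at zero then gives a constant $c>0$ such that
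\[
r\av1\ge c,\qquad P-R\ge cr .
\]
By Assumption \ref{ass:noise}, $r\av{1+\lambda^2}$ is bounded. Therefore $\av q/\av1$ and $\av{q^2}/\av1$ are both $1+O(r)$, and
\[
\av1\av{q^2}-\av q^2=r^2\big(\av1\av{\lambda^2}-\av\lambda^2\big)=O(1).
\]
Condition (i) follows. Equation (\ref{eq:slopes}) gives $\beta'=1+O(r)$ and $P'=O(r)$, so $t'=O(r)$. Hence, for small $r$,
\[
\Delta'(x)=r\lambda'(x)\left(\beta'-\beta t'\,\frac{\lambda''(x)}{\lambda'(x)}\right)>0\quad\text{for all }x.
\]
This is condition (ii).

\medskip
\emph{Step 5: condition (iii).} Let $\omega(d)=\E\bar F(\xi-d)$. This function is increasing, with $c\le\omega'(0)\le f(x_m)$ and $|\omega''|\le C_2:=\sup|f'|$. Since $e/\theta=r\omega'(0)$, choosing $\hat e=e\exp(z)$ instead of $e$ changes $W-\hat e/\theta$ by
\[
G(z)=\omega(rz)-\omega(0)-r\omega'(0)\big(\exp(z)-1\big).
\]
Put $\delta=c/C_2$ and let $r\le\delta/2$. If $|rz|\le\delta$, Taylor's theorem and the inequality $\exp(z)-1-z\ge z^2/(2+|z|)$ give
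\[
G(z)\le\frac{C_2r^2z^2}{2}-\frac{rcz^2}{2+|z|}\le0 .
\]
If $rz<-\delta$, then $G(z)\le\omega(-\delta)-\omega(0)+rf(x_m)\le-c\delta/2+rf(x_m)$. If $rz>\delta$, then $G(z)\le1-rc(\exp(\delta/r)-1)$. Both bounds are negative for small $r$. This proves (iii) and completes case (a).

\bigskip
\noindent\textbf{Case (b).} Let $\bar\gamma=2-\kappa$, and let $\gamma$ minimize $D$ subject to $0\le\gamma_i\le\bar\gamma$ for all $i$. These bounds imply $-(1-\kappa)\le N/(1-\Phi)\le1$. By (\ref{eq:kappa}), $-\kappa\le N\phi'/\phi^2\le\kappa(1-\kappa)$. Then (\ref{eq:Jprime}) gives
\begin{equation}
\label{eq:Jbounds}
\bar\gamma-\gamma\le J'\le\bar\gamma-\gamma+\kappa\bar\gamma\qquad\text{a.e.}
\end{equation}
Thus $J$ is nondecreasing, and $J'>0$ almost everywhere on $\{\gamma=0\}$. Each level set of $J$ therefore meets $\{\gamma=0\}$ in a null set. Where $\gamma>0$, the score is strictly increasing in the shock. So the scores have no atoms.

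\medskip
\emph{Step 1: first-order conditions.} Let $v(\theta)=\theta^{-1}\int_0^\theta P(\eta)\dd\eta$. By Fubini's theorem, the derivative of $D$ when $\gamma$ changes in a direction $h$ is $\E[\theta h\,(v-R)]$. Hence, almost everywhere,
\begin{equation}
\label{eq:focb}
\gamma<\bar\gamma\ \Rightarrow\ R\le v,\qquad\gamma>0\ \Rightarrow\ R\ge v .
\end{equation}

\emph{Step 2: the bounds on $\gamma$ do not bind.} I claim that for all $\theta>0$,
\begin{equation}
\label{eq:sandwich}
R(J(\theta),\bar\gamma\theta)\le v(\theta)\le K(J(\theta))=R(J(\theta),0).
\end{equation}
Because $q>0$, we have $P(\eta)\le K(J(\eta))\le K(J(\theta))$ for $\eta\le\theta$. This gives the second inequality.

For the first, let $\bar R(\theta)=R(J(\theta),\bar\gamma\theta)$, and suppose that $(\theta_1,\theta_2)$ is a component of the open set $\{\bar R>v\}$. On this interval $\bar R>0$, so $(J,\bar\gamma\theta)\in\mathcal A$. Since $R$ is nonincreasing in $\beta$, we also have $R\ge\bar R>v$ there. By (\ref{eq:focb}) and (\ref{eq:Jbounds}), $\gamma=\bar\gamma$ and $J'\le\kappa\bar\gamma$ almost everywhere on the interval. Using (\ref{eq:dPR}), (\ref{eq:PminusR}) and (\ref{eq:kappa}),
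\[
\big[\theta(\bar R-v)\big]'=\theta\bar R'-(P-\bar R)
\le\theta\bar\gamma\,\av{\kappa q-q^2-r^2\lambda'}\le0\qquad\text{a.e.}
\]
But $\theta(\bar R-v)$ is locally Lipschitz and positive on the interval, and it tends to zero at $\theta_1$. This contradiction proves (\ref{eq:sandwich}).

Together, (\ref{eq:focb}) and (\ref{eq:sandwich}) give $R=v$ almost everywhere. In particular $\theta v'=P-R\ge0$, so $v$ is nondecreasing.

\medskip
\emph{Step 3: the entrants.} Let $I=\{\theta>0:0<v(\theta)<K(J(\theta))\}$, which is open. If $\theta\in I$ and $\eta>\theta$, then
\[
0<\eta v(\eta)=\theta v(\theta)+\int_\theta^\eta P<\eta K(J(\eta)).
\]
So $I=(\theta^0,\hi)$ for some $\theta^0\le\hi$.

For $\theta\in I$ we have $J(\theta)>0$, so $R(J(\theta),\cdot)$ is continuous on $[0,\infty)$. By (\ref{eq:sandwich}), the equation $R(J(\theta),\beta)=v(\theta)$ has a root in $(0,\bar\gamma\theta]$, and $\beta=0$ is not a root. By the Fact, this root is a continuous version of $\beta$ on $I$, with $(J,\beta)\in\mathcal A$. Then $J$, $v$ and $\beta$ are $C^1$ on $I$, and $(\theta R)'=(\theta v)'=P$.

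\medskip
\emph{Step 4: the remaining types.} Suppose $v(\theta)=K(J(\theta))>0$ for some $\theta<\theta^0$. Then $P(\eta)=K(J(\eta))=K(J(\theta))$ for almost all $\eta<\theta$. This forces $\beta(\eta)=0$, because a type with $\beta>0$ has a negative score with positive probability. So there are two possibilities on $(0,\theta^0)$. Either $v=0$ throughout, or $\gamma=0$ a.e.\ and $v=K(J)$ is a positive constant $\bar v$. Call the second possibility a flat segment.

First, $I$ is nonempty. The function $v$ is not identically zero, because $S>0$ with positive probability and $K(0+)>0$. A flat segment cannot cover all types either, because $\gamma\equiv0$ gives $J(0)=-1/\phi(0)<0$.

Second, there is no flat segment. If a player had one, his types in $I$ would have $P>R\ge\bar v=K(J(\theta^0))$. This would imply $\bar v<1$ and $J-\beta q_0>J(\theta^0)$ on $I$. The score of a type in $I$ has positive density on $(-\infty,J-\beta q_0)$. So for every player, with or without a flat segment, the support of the score meets $(0,\infty)$ in an interval that starts at zero. Each $K$ is therefore strictly increasing on $(0,\infty)$ until it reaches one. On a flat segment, however, $J$ is strictly increasing while $K(J)=\bar v\in(0,1)$. This is a contradiction.

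Hence $v=0$ on $(0,\theta^0]$, and the weights are balanced.

\medskip
\emph{Step 5: conditions (i)--(iii).} Clearly $\av q>0$. By continuity, (\ref{eq:Jbounds}) holds everywhere on $I$. If $J'=0$ at a point of $I$, then $\gamma$ attains its maximum $\bar\gamma$ there, and so $\beta'=\bar\gamma>0$. This contradicts (\ref{eq:slopes}). Hence (i) holds, and $t'>0$ by (\ref{eq:slopes}).

Next,
\[
\frac{\Delta(x)}{q(x)}=\frac{J'}{q(x)}-\beta'+\beta t'\,\frac{q'(x)}{q(x)} .
\]
The first term is strictly increasing in $x$, and the last is nondecreasing because $q$ is log-convex. This gives (ii).

Finally, for any $y$, the second derivative of $\bar F(y-r\ln\hat e)$ with respect to $\hat e$ is $-r\hat e^{-2}f(x)q(x)<0$, where $x=y-r\ln\hat e$. So $W(\theta,\cdot)$ is a mixture of concave functions. Its slope at $e(\theta)$ is $1/\theta$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standards}]
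(i) The proof of Lemma \ref{lem:verify} shows that $P'>0$ and $e'>0$. Differentiating $s(\theta,\rho(\theta))=0$ gives
\[
\rho'=-\frac{\Delta(x_0)}{r\beta\lambda'(x_0)} .
\]
Every rival enters with positive probability, and an entrant's score has positive density near zero. So $T$ has mass in every interval $(0,\varepsilon)$. The measure defining $\av\cdot$ is therefore supported on $[x_0,\infty)$ but not concentrated at $x_0$. If $\Delta(x_0)\ge0$, condition (ii) of the lemma would give $\av\Delta>0$, contrary to (\ref{eq:Delta}). Hence $\rho'>0$.

(ii) By Proposition \ref{prop:bound}, an optimal mechanism must have $w_i=\mathds{1}\{S_i>T_i\}$ almost surely, since ties have probability zero. By (\ref{eq:MH}), the expected effort of almost every type is then given by (\ref{eq:e}).

Suppose such a mechanism is a simultaneous contest based on performance alone, possibly with mixed strategies. The expected prize of player $i$ at performance $y$ is then a function $\hat Q(y)$ that does not depend on his type. Consider almost any $\theta\in I$ and almost any effort $\hat e$ that this type uses. We must have $\hat e>0$, because his prize depends on his shock. Also, for almost all $x$,
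\[
\hat Q(r\ln\hat e+x)>0\iff x>x_0(\theta).
\]
So $r\ln\hat e+x_0(\theta)$ equals the essential infimum of $\{y:\hat Q(y)>0\}$. This pins down $\hat e$, which must therefore equal $e(\theta)$. Then $\rho(\theta)=r\ln e(\theta)+x_0(\theta)$ is constant almost everywhere on $I$, contradicting (i).

(iii) Points are zero at the standard, so $J-\beta=-r\beta\lambda(x_0)$. Take expectations and use $\E[J-\beta]=0$.
\end{proof}

\end{document}
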